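\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nb}{\bar\nabla}
\newcommand{\mW}{\mathcal W}
\newcommand{\gtwo}{\mathfrak g_2}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Null planes and the Weyl curvature of closed $G_2$ structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Cleyton and Ivanov proved that a closed $G_2$ structure on a compact
  manifold is parallel if its Weyl component $W_{27}$ vanishes, and
  parallel and flat if the other two components $W_{77}$ and $W_{64}$
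  vanish. We give a short proof. The second Bianchi identity,
  evaluated on a complex null three-plane, shows that the second
  hypothesis implies the first, even locally. What remains is one
  application of the divergence theorem.
\end{abstract}

\maketitle

\section{Introduction}

A $G_2$ structure on a $7$-manifold $M$ is given by a three-form
$\phi$, the \emph{fundamental form}, modelled at each point on the
cross product of imaginary octonions. It determines a metric $g$ and
an orientation. The structure is \emph{closed} if $d\phi=0$, and
\emph{parallel} if the Levi-Civita connection preserves $\phi$. Under
$G_2$ the Weyl tensor of $g$ breaks into three irreducible pieces,
$W=W_{77}+W_{64}+W_{27}$, indexed by dimension. This splitting is
described by Bryant~\cite{Br}, and is made explicit by Cleyton and
Ivanov~\cite{CI} and by Dwivedi, Gianniotis and
Karigiannis~\cite{DGK}.

This note is about the following result, which is Theorem~1.1
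of~\cite{CI}. Manifolds have no boundary.

\begin{theorem}[Cleyton--Ivanov]\label{thm:main}
  Let $\phi$ be a closed $G_2$ structure on a compact manifold $M$.
  \begin{enumerate}
  \item[$(a)$] If $W_{27}=0$, then $\phi$ is parallel.
  \item[$(b)$] If $W_{77}=W_{64}=0$, then $\phi$ is parallel and $g$
    is flat.
  \end{enumerate}
\end{theorem}

In~\cite{CI}, part $(a)$ is deduced from general formulas for two
Ricci-type tensors and from Bryant's use of Stokes' theorem for
$d(\tau^3)$, where $\tau$ is the torsion two-form. As the authors point
out, this part is implicit in~\cite{Br}. Indeed, $W_{27}=0$ is the case
$\lambda=-\frac18$ of Bryant's quadratic equations for $d\tau$, see
Ball~\cite[Section~4]{Ba}. Part $(b)$ takes considerably more work
in~\cite{CI}. One decomposes the covariant derivative of $\tau$,
computes the norms of its components in terms of curvature, proves an
integral Weitzenb\"ock formula, and evaluates its curvature term with
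the explicit $G_2$ projections. The conclusion depends on the signs of
the resulting coefficients.

We replace all of these steps by a pointwise argument, which shows that
the hypothesis of $(b)$ is a special case of the hypothesis of $(a)$.

\begin{theorem}\label{thm:local}
  Let $\phi$ be a closed $G_2$ structure on any $7$-manifold. If
  $W_{77}=W_{64}=0$, then $W_{27}=0$, so that $g$ is locally
  conformally flat.
\end{theorem}

We have not found this statement in the literature. To prove it we
insert suitable null vectors into the second Bianchi identity. Only one
term survives, and it is the product of a component of $W_{27}$ and a
component of the torsion. The idea of restricting the Bianchi identity
to totally null planes is borrowed from the Goldberg--Sachs theorem,
see Gover, Hill and Nurowski~\cite{GHN} and, in higher dimensions,
Taghavi-Chabert~\cite{TC}.

For $(a)$ we keep Bryant's idea of integrating the derivative of a
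cubic in the torsion. We obtain the necessary identity from a single
contraction of the curvature, chosen so that the Ricci tensor drops
out. No formula for the projection to any Weyl component is needed.

Sections~\ref{sec:alg} and~\ref{sec:tors} collect the standard facts
that we use. The two computations are in section~\ref{sec:curv}, and
the theorems are deduced in section~\ref{sec:proofs}.

\section{The fundamental form and its cross product}\label{sec:alg}

Let $V=\mathbb R^7$, with orthonormal basis $e_1,\dots,e_7$, and put
\begin{equation*}
  \phi=e^{127}+e^{347}+e^{567}+e^{135}-e^{245}-e^{146}-e^{236},
  \qquad \inp{u\times v}{w}=\phi(u,v,w).
\end{equation*}
Repeated indices are summed, and the inner product of two tensors is
their full contraction. Endomorphisms are identified with two-tensors
by $A_{ij}=\inp{Ae_i}{e_j}$. We write
\begin{equation*}
  \Phi_uv=u\times v,\qquad (u\wedge v)w=\inp uw v-\inp vw u,\qquad
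  \pi(A)=\tfrac16\,e_i\times Ae_i .
\end{equation*}

The following facts may be found in~\cite{Br}. The stabilizer $G_2$ of
$\phi$ is a compact connected subgroup of $SO(7)$. Its Lie algebra
$\gtwo$ is the kernel of $\pi\colon\mathfrak{so}(7)\to V$. Both $\gtwo$
and the $27$-dimensional space $S^2_0V$ of traceless symmetric tensors
are irreducible. Finally, with $\psi=*\phi$,
\begin{equation}\label{eq:phi}
  \phi_{ijp}\phi_{klp}
  =\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}+\psi_{ijkl},
  \qquad \phi_{ipq}\phi_{jpq}=6\delta_{ij}.
\end{equation}

The first identity says that $\psi(u,v,\cdot,\cdot)=\Phi_{u\times
  v}-u\wedge v$. It also gives
\begin{equation*}
  \inp{[\Phi_u,\Phi_v]a}{b}
  =\inp{u\times a}{v\times b}-\inp{v\times a}{u\times b}
  =\inp{(u\wedge v)a}{b}-2\psi(u,v,a,b).
\end{equation*}
Since $\pi(\Phi_u)=u$ and $\pi(u\wedge v)=\frac13u\times v$, we have
\begin{equation}\label{eq:bracket}
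  [\Phi_u,\Phi_v]=3\,u\wedge v-2\Phi_{u\times v},\qquad
  \pi([\Phi_u,\Phi_v])=-u\times v.
\end{equation}

\subsection{A null three-plane}
Extend all tensors complex multilinearly and set
\begin{equation*}
  x=e_1+ie_2,\qquad y=e_3+ie_4,\qquad z=2(e_5-ie_6).
\end{equation*}
The metric vanishes identically on the complex span $N$ of these
vectors, and from the expression for $\phi$ one reads off
\begin{equation}\label{eq:xyz}
  x\times y=z,\qquad y\times z=z\times x=0.
\end{equation}

\begin{lemma}\label{lem:product}
  Let $\kappa\in S^2_0V$ and $T\in\gtwo$. If $\kappa(\gamma z,\gamma
  z)\inp{T\gamma z}{\gamma x}=0$ for all $\gamma\in G_2$, then
  $\kappa=0$ or $T=0$.
\end{lemma}

\begin{proof}
  Both factors are real-analytic functions on the connected group
  $G_2$, so one of them is identically zero. The tensors $\kappa$ for
  which the first factor is identically zero form a submodule of
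  $S^2_0V$. It does not contain $e^5\otimes e^5-e^6\otimes e^6$, so it
  is zero by irreducibility. The same reasoning applies to the second
  factor, using $e_5\wedge e_1+e_6\wedge e_2\in\gtwo$.
\end{proof}

This is an instance of the classical fact that the Cartan product has
no zero divisors.

\subsection{Algebraic Weyl tensors}
Recall the orthogonal $O(7)$ decomposition \cite[Chapter~1]{Be}
\begin{equation}\label{eq:split}
  S^2(\Lambda^2V)=\mW\oplus\{\beta\owedge g:\beta\in S^2V\}
  \oplus\Lambda^4V,
\end{equation}
where $\mW$ is the space of Weyl tensors and
\begin{equation*}
  (\beta\owedge g)_{ijpq}=\beta_{jp}\delta_{iq}-\beta_{ip}\delta_{jq}
  +\beta_{iq}\delta_{jp}-\beta_{jq}\delta_{ip}.
\end{equation*}
The components of the Weyl tensor are defined by the splitting
$\mW=\mW_{77}\oplus\mW_{64}\oplus\mW_{27}$ into irreducible $G_2$
modules of the indicated dimensions~\cite{Br}. Because $N$ is null and
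has dimension three, \emph{the last two summands of~\eqref{eq:split}
  restrict to zero on $N$}.

\begin{lemma}\label{lem:27}
  For $\kappa\in S^2_0V$ let $K_\kappa(a,b,c,d)=\kappa(a\times
  b,c\times d)$, and let $w(\kappa)$ be the component of $K_\kappa$ in
  $\mW$. Then $w$ is an isomorphism of $S^2_0V$ onto $\mW_{27}$.
\end{lemma}

\begin{proof}
  The map $w$ is equivariant. It is non-zero, since
  $w(\kappa)(x,y,x,y)=K_\kappa(x,y,x,y)=\kappa(z,z)$. Now apply Schur's
  lemma.
\end{proof}

\section{Torsion of a closed $G_2$ structure}\label{sec:tors}

On a $G_2$ manifold, adapted frames carry the preceding notation to
each tangent space. Let $\nabla$ be the Levi-Civita connection, with
curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$R_{ijpq}=\inp{R(e_i,e_j)e_p}{e_q}$. The splitting
$\mathfrak{so}(7)=\gtwo\oplus\{\Phi_u:u\in V\}$ gives
\begin{equation}\label{eq:conn}
  \nabla_X=\Nb_X+\Phi_{TX}.
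\end{equation}
Here the \emph{canonical connection} $\Nb$ preserves $g$ and $\phi$,
and the endomorphism $T$ is the \emph{intrinsic torsion}. Thus $\phi$
is parallel exactly when $T=0$. By Fern\'andez and Gray~\cite{FG},
$\phi$ is closed exactly when $T$ takes values in $\gtwo$. In that case
$T$ is skew and is a derivation of the cross product. The two-form
$\tau$ of~\cite{Br,CI} is then $6T$.

From~\eqref{eq:conn} and~\eqref{eq:bracket},
\begin{equation*}
  \inp{(\nabla_a\times)(u,v)}{b}
  =\inp{([\Phi_{Ta},\Phi_u]-\Phi_{Ta\times u})v}{b}
  =-3\psi(Ta,u,v,b)=-3\psi(u,v,Ta,b).
\end{equation*}
In particular,
\begin{equation}\label{eq:dcross}
  (\nabla_a\times)(u,v)=3(u\wedge v)Ta
  \qquad\text{whenever } u\times v=0.
\end{equation}

The next lemma is due to Bonan~\cite{Bo} and
Alekseevski\u\i~\cite{Al}. We include the proof.

\begin{lemma}\label{lem:parallel}
  On an open set where $T=0$, the Ricci tensor and $W_{27}$ vanish.
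\end{lemma}

\begin{proof}
  There $R(X,Y)\in\gtwo$, that is, $R_{ijpq}\phi_{pqk}=0$. Contract
  with $\phi_{ljk}$ and use~\eqref{eq:phi}. The first Bianchi identity
  removes the term in $\psi$, leaving $2R_{ijlj}=0$. So $R=W$, and
  $\inp{W}{w(\kappa)}=\inp{R}{K_\kappa}
  =R_{ijpq}\phi_{ijl}\phi_{pqk}\kappa_{lk}=0$ for every $\kappa\in
  S^2_0V$. Lemma~\ref{lem:27} gives $W_{27}=0$.
\end{proof}

\section{Weyl curvature of closed $G_2$ structures}\label{sec:curv}

Throughout this section $\phi$ is closed. Compactness is not assumed.

\subsection{The components $W_{77}$ and $W_{64}$}

\begin{proposition}\label{prop:null}
  Suppose $W_{77}=W_{64}=0$ on $M$. Then at each point $W_{27}=0$ or
  $T=0$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:27} and~\eqref{eq:split} we may write
  \begin{equation*}
    R=K_\kappa+\beta\owedge g+\Omega,\qquad W_{27}=w(\kappa),
  \end{equation*}
  with smooth fields $\kappa$, $\beta$, $\Omega$ taking values in
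  $S^2_0V$, $S^2V$, $\Lambda^4V$. Fix an adapted frame at a point. The
  derivatives $\nabla_a(\beta\owedge g)=(\nabla_a\beta)\owedge g$ and
  $\nabla_a\Omega$ restrict to zero on $N$. Hence, for $a,u,v\in N$,
  \begin{equation*}
    (\nabla_aR)(u,v,z,x)=(\nabla_aK_\kappa)(u,v,z,x)
    =\kappa\bigl(u\times v,(\nabla_a\times)(z,x)\bigr),
  \end{equation*}
  because the other two terms of the Leibniz rule contain $z\times
  x=0$.

  Sum over the cyclic permutations $(a,u,v)$ of $(z,x,y)$. The
  left-hand side gives zero by the second Bianchi identity. On the
  right, \eqref{eq:xyz} leaves only the term with $u\times v=x\times
  y=z$. By~\eqref{eq:dcross} and $\inp{z}{Tz}=0$, we get
  \begin{equation*}
    0=\kappa\bigl(z,\,3(z\wedge x)Tz\bigr)=-3\,\kappa(z,z)\inp{Tz}{x}.
  \end{equation*}
  This holds in every adapted frame, so Lemma~\ref{lem:product}
  applies.
\end{proof}

\subsection{The component $W_{27}$}
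Let $Q=T^2$, a symmetric endomorphism, and let $Q_0$ be its traceless
part.

\begin{proposition}\label{prop:div}
  If $W_{27}=0$, then the vector field $Z=\pi(T^3)$ satisfies
  \begin{equation*}
    \Div Z=\tfrac74\norm{Q_0}^2 .
  \end{equation*}
\end{proposition}

\begin{proof}
  For a symmetric endomorphism $h$ define three-tensors
  \begin{equation*}
    h_1=\phi(h\cdot,\cdot,\cdot),\qquad
    h_2=\phi(\cdot,h\cdot,\cdot),\qquad
    h_3=\phi(\cdot,\cdot,h\cdot).
  \end{equation*}
  Applying the relation
  $\phi(T\cdot,\cdot,\cdot)+\phi(\cdot,T\cdot,\cdot)
  =-\phi(\cdot,\cdot,T\cdot)$ twice, and then permuting the slots, we
  find
  \begin{equation}\label{eq:TT}
    2\phi(T\cdot,T\cdot,\cdot)=Q_3-Q_1-Q_2,\qquad
    2\phi(\cdot,T\cdot,T\cdot)=Q_1-Q_2-Q_3 .
  \end{equation}
  Put $D_i=\Nb_{e_i}T$ and $D_{ijk}=\inp{D_ie_j}{e_k}$. Each $D_i$ lies
  in $\gtwo$, so for every symmetric $h$
  \begin{equation}\label{eq:D}
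    \inp{D}{\phi}=\inp{D}{h_1}=0,\qquad \inp{D}{h_2}=\inp{D}{h_3}.
  \end{equation}

  \emph{The divergence.} Since $\inp{Te_i\times
    Z}{e_i}=6\inp{\pi(T)}{Z}=0$, we may compute $\Div Z$ with $\Nb$.
  Using that $Q$ is symmetric and $T$ is skew,
  \begin{equation*}
    6\Div Z=\phi\bigl(e_i,e_j,(D_iQ+TD_iT+QD_i)e_j\bigr)
    =\inp{D}{Q_2-\phi(\cdot,T\cdot,T\cdot)+Q_3}.
  \end{equation*}
  By~\eqref{eq:TT} and~\eqref{eq:D} this says
  \begin{equation}\label{eq:div}
    2\Div Z=\inp{D}{Q_3}.
  \end{equation}

  \emph{The curvature.} Let $\bar R$ be the curvature of $\Nb$. It
  takes values in $\gtwo$. Equation~\eqref{eq:conn} gives
  $[X,Y]=\Nb_XY-\Nb_YX+T(X\times Y)$, and therefore
  \begin{gather*}
    R(X,Y)=\bar R(X,Y)+\Phi_U+[\Phi_{TX},\Phi_{TY}],\qquad\text{where}\\
    U=\Nb_X(TY)-\Nb_Y(TX)-T[X,Y]=(\Nb_XT)Y-(\Nb_YT)X-Q(X\times Y).
  \end{gather*}
  Apply $\pi$ and use~\eqref{eq:bracket} and~\eqref{eq:TT}. For
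  $\rho_{ijk}=\frac16R_{ijpq}\phi_{pqk}$ the result is
  \begin{equation}\label{eq:rho}
    \rho_{ijk}=D_{ijk}-D_{jik}+\tfrac12(Q_1+Q_2-3Q_3)_{ijk}.
  \end{equation}

  \emph{The contraction.} Let $h$ and $\beta$ be symmetric, with $\tr
  h=0$. By~\eqref{eq:phi}, $\inp{\beta_r}{h_s}$ equals
  $6\inp{\beta}{h}$ if $r=s$, and $-\inp{\beta}{h}$ if $r\ne s$. So the
  tensor $\theta=h_1+h_2+5h_3$, which is skew in its first two slots,
  satisfies
  \begin{equation}\label{eq:theta}
    \inp{\beta_1}{\theta}=\inp{\beta_2}{\theta}=0,\qquad
    \inp{\beta_3}{\theta}=28\inp{\beta}{h}.
  \end{equation}
  Write $R=W+\beta\owedge g$. The second summand contributes
  $-\frac13(\beta_1+\beta_2)$ to $\rho$, and hence nothing to
  $\inp{\rho}{\theta}$. Thus $\inp{\rho}{\theta}$ is a $G_2$ invariant
  bilinear function of $W\in\mW$ and $h\in S^2_0V$. By Schur's lemma it
  depends on $W$ only through $W_{27}$, and so it is zero. Now take
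  $h=Q_0$. From \eqref{eq:D}--\eqref{eq:theta},
  \begin{equation*}
    0=\inp{\rho}{\theta}
    =2\inp{D}{\theta}-\tfrac32\inp{Q_3}{\theta}
    =12\inp{D}{Q_3}-42\norm{Q_0}^2
    =24\Div Z-42\norm{Q_0}^2. \qedhere
  \end{equation*}
\end{proof}

\begin{remark}
  Equation~\eqref{eq:rho} is the closed case of the $G_2$ Bianchi
  identity of Karigiannis~\cite[Theorem~4.2]{Ka}, and a version of it
  appears in~\cite{CI}. The field $Z$ is a constant multiple of the
  dual of $\tau\wedge\tau\wedge\tau$. So Proposition~\ref{prop:div}
  recovers Bryant's formula~\cite{Br} for $d(\tau^3)$ in the case
  $\lambda=-\frac18$.
\end{remark}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:local}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
  By Proposition~\ref{prop:null}, $T$ vanishes on the open set where
  $W_{27}\ne0$. By Lemma~\ref{lem:parallel}, this set is empty.
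\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  $(a)$ Integrating the identity of Proposition~\ref{prop:div} over $M$
  gives $Q_0=0$. So $T^2$ is a multiple of the identity at each point.
  A skew endomorphism in dimension seven is singular, whence $T^2=0$
  and $\norm{T}^2=-\tr T^2=0$. Thus $\phi$ is parallel.

  $(b)$ Theorem~\ref{thm:local} gives $W=0$. Then $\phi$ is parallel by
  $(a)$, and the Ricci tensor vanishes by Lemma~\ref{lem:parallel}.
  Hence $R=0$.
\end{proof}

\begin{remark}
  Ball~\cite{Ba} has shown that a closed $G_2$ structure with locally
  conformally flat metric is, up to scale, locally equivalent to one of
  three explicit examples, and that it is the flat parallel structure
  if the metric is complete. By Theorem~\ref{thm:local}, his
  classification covers all closed $G_2$ structures with
  $W_{77}=W_{64}=0$. In particular, Theorem~\ref{thm:main}$(b)$ remains
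  true when $M$ is only complete. Ball's results are not used in the
  proofs above.
\end{remark}

\end{document}
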